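\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\R{{\mathbb R}}
\def\cE{{\mathcal E}}
\def\cM{{\mathcal M}}
\def\fb{{\mathfrak b}}
\def\av{\operatorname{av}}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\parskip=6pt
\parindent=0pt

\title[Exact rates of exponential moments]{On the exact rates of exponential moments for the Boltzmann equation for hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which exponential moments are propagated and generated by the space homogeneous Boltzmann equation for hard potentials, assuming only that the angular kernel has a finite second moment. All orders $s\in(0,2]$ are propagated uniformly in time, and for $s<2$ the rate in the exponent does not deteriorate. Generation of a given order is characterized by a necessary and sufficient condition on the kernel, which shows in particular that the order found by Fournier is optimal. For $s<2$ and kernels that are integrable or have a power law asymptotics, we obtain an exact formula for the tail rate of every solution at every time. The Gaussian order is exceptional: its rate can drop from infinity to an arbitrarily small value, and its optimal generation rate may contain a logarithmic factor in time.
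\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the high energy tails of solutions $f_t$ to the space homogeneous Boltzmann equation with collision kernel $|v-v_*|^\gamma b(\cos\theta)$, $\gamma>0$. Tails are measured by the exponential moments of order $s$ and rate $\alpha$, and by the supremum of the admissible rates,
\begin{equation}\label{rate}
\cM_{\alpha,s}(t)=\int_{\R^d}e^{\alpha|v|^s}f_t(dv),\qquad r_s(t)=\sup\{\alpha\ge0:\ \cM_{\alpha,s}(t)<\infty\}.
\end{equation}

The study of these moments through series of polynomial moments goes back to Bobylev \cite{bo97}, and was developed by Bobylev, Gamba and Panferov \cite{bgp} and by Gamba, Panferov and Villani \cite{gpv}. For integrable $b$, Alonso, Ca\~nizo, Gamba and Mouhot \cite{acgm} introduced a method based on partial sums, which gives generation of the order $\gamma$ and propagation of the orders up to $2$.

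For non-integrable $b$, generation of the order $\gamma$ is due to Lu and Mouhot \cite{lumo}. Taskovi\'c, Alonso, Gamba and Pavlovi\'c \cite{tagp} introduced Mittag-Leffler moments and proved, for $\gamma\le1$, that the orders $s\le 4/(2+\beta)$ are propagated when $b\sin^\beta\theta$ is integrable on the sphere, $0<\beta\le2$. The strongest result known to us is that of Fournier \cite{fo}. For $d=3$, $\gamma\le1$ and $b(\cos\theta)\sin\theta$ bounded above and below by multiples of $\theta^{-1-\nu}$, $0<\nu<2$, he proved propagation of all orders $s\le2$ and generation of the order $\min\{2\gamma/(2-\nu),2\}$. He supported the optimality of the latter by an informal computation. In these works the propagated rate may be smaller than the initial one, and the generated rate contains an unspecified small constant.

Here we remove the structural assumptions on $b$ and identify the rates. The answer is expressed through the function
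\begin{equation}\label{lambda}
\lambda(p)=\int_{S^{d-1}}\Big(1-\cos^p\frac\theta2-\sin^p\frac\theta2\Big)\,b(\cos\theta)\,d\sigma,\qquad p\ge2 .
\end{equation}
Suppose that $0<s<2$ and that $\kappa_s=\lim_{p\to\infty}p^{\gamma/s-1}\lambda(p)$ exists in $[0,\infty]$, as it does for all integrable kernels and all inverse power laws. We show that every solution satisfies
\begin{equation}\label{law}
\big(s\,r_s(t)\big)^{\gamma/s}=\big(s\,r_s(0)\big)^{\gamma/s}+\gamma\,\kappa_s\,t,\qquad t>0 .
\end{equation}
For an arbitrary kernel with $\int b\sin^2\theta\,d\sigma<\infty$, we prove that every order $s\le2$ is propagated uniformly in time, with the initial rate itself if $s<2$. The order $s\le 2$ is generated from all data if and only if $\liminf p^{\gamma/s-1}\lambda(p)>0$. Finally, we show that the loss of rate at $s=2$ cannot be avoided, and we find the optimal generation rate of Gaussian moments up to a constant factor.

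Our moment bounds use the partial sums of \cite{acgm}, the Mittag-Leffler weights of \cite{tagp}, and Fournier's idea \cite{fo} of expanding even moments so as to retain the growing coefficient $\lambda(2n)$ in the negative term. A similar coefficient is exploited near equilibrium, for soft potentials, by Cao, He and Ji \cite{chj}. The additional steps here are an angular average in which the kernel enters only through $\lambda$, an iteration that raises a small rate to the optimal one, and lower bounds for the tails. A guide for \eqref{law} is that the energy of a fast particle behaves like the mass in a self-similar fragmentation. There the analogue of $\lambda$ is a Laplace exponent which is known to govern tails; see Haas \cite{haas}. No result from that theory is used.

\subsection*{Organization of the paper}
Section \ref{s2} fixes the setting and states the results. The angular averaging lemma is proved in Section \ref{s3} and turned into moment inequalities in Section \ref{s4}. Sections \ref{s5} and \ref{s6} treat propagation and generation. Section \ref{s7} proves the matching upper bounds on the rates, and Section \ref{s8} deals with the Gaussian order. The Appendix contains three auxiliary lemmas.

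\section{Preliminaries and Main Results}\label{s2}

\subsection{The Boltzmann equation}
We consider, for $v\in\R^d$ with $d\ge2$,
\[
\partial_tf=\int_{\R^d}\int_{S^{d-1}}(f'f'_*-ff_*)\,|u|^\gamma\, b(\cos\theta)\,d\sigma\,dv_*,
\]
where $u=v-v_*$, $\cos\theta=\sigma\cdot u/|u|$, and $v',v'_*=\frac12(v+v_*\pm|u|\sigma)$. Throughout the paper $b\ge0$ is measurable and
\begin{equation}\label{hyp}
0<\gamma\le2,\qquad 0<\int_{S^{d-1}}b(\cos\theta)\sin^2\theta\,d\sigma<\infty .
\end{equation}
Let $\fb$ be the image of $b\,d\sigma$ under $z=\min\{\sin^2\frac\theta2,\cos^2\frac\theta2\}$. It is a measure on $(0,\frac12]$, and $A:=\int z\,\fb(dz)\in(0,\infty)$. Up to exchanging $v'$ and $v_*'$,
\[
v'=v-zu+\sqrt{z(1-z)}\,|u|\,\omega,\qquad v'_*=v+v_*-v',
\]
where $\omega$ is a unit vector orthogonal to $u$. We denote by $\av$ the uniform average over $\omega$.

\subsection*{Weak formulation}
For $\phi\in C^2(\R^d)$ set
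\[
L_\phi(v,v_*)=\int\big(\av\phi(v')-\phi(v)\big)\,\fb(dz),\qquad G_\phi(v,v_*)=L_\phi(v,v_*)+L_\phi(v_*,v).
\]
The integral converges by Taylor's formula, because $\av v'-v=-zu$ and $|v'-v|^2=z|u|^2$. The function $G_\phi$ is the usual angular integral of $\phi(v')+\phi(v'_*)-\phi(v)-\phi(v_*)$.

\begin{definition}\label{sol}
A solution is a weakly continuous family $(f_t)_{t\ge0}$ of probability measures with the following properties. For all $t\ge0$, $\int v\,f_t(dv)=0$ and $\int|v|^2f_t(dv)=1$. Each polynomial moment is bounded on compact subsets of $(0,\infty)$. Finally, in time integrated form on $(0,\infty)$,
\begin{equation}\label{weak}
\frac d{dt}\int\phi\,df_t=\iint|u|^\gamma L_\phi\,df_t\,df_t=\frac12\iint|u|^\gamma G_\phi\,df_t\,df_t
\end{equation}
for all $\phi\in C^2$ whose derivatives up to order two grow at most polynomially.
\end{definition}

Any datum with finite mass and energy, other than a Dirac mass, can be normalized in this way by scaling and passing to the center of mass frame. Lu and Mouhot \cite[Theorem 1.3]{lumo} construct a solution for every normalized datum if $b\sin^2\theta\,(1+|\log\sin\theta|)$ is integrable; their class $C^2_b$ of test functions is enlarged by truncation. Under \eqref{hyp} alone, solutions exist for data with a finite fourth moment (Lemma \ref{exist}). Uniqueness is not assumed.

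\subsection{Moments of solutions}
We write $m_p(t)=\int|v|^pf_t(dv)$ and $\langle v\rangle^2=1+|v|^2$. The map $p\mapsto m_p$ is log-convex and $m_0=m_2=1$, so it is nondecreasing on $[2,\infty)$. Replacing $|v|$ by $\langle v\rangle$ in \eqref{rate} changes $\cM_{\alpha,s}$ by a factor at most $e^\alpha$.

To an order $s\in(0,2]$ we attach the parameters
\[
a=\frac2s\ge1,\qquad\mu=\frac\gamma s,\qquad \kappa_s^-=\liminf_{p\to\infty}p^{\mu-1}\lambda(p),\qquad\kappa_s^+=\limsup_{p\to\infty}p^{\mu-1}\lambda(p).
\]
The Mittag-Leffler function $\cE_a(x)=\sum_{n\ge0}x^n/\Gamma(an+1)$ satisfies (see \cite[Section 18.1]{emot})
\begin{equation}\label{ml}
c_a\,e^y\le\cE_a(y^a)\le C_a\,e^y,\qquad y\ge0 .
\end{equation}
As in \cite{tagp} we use its partial sums, here without the constant term:
\[
E^N(\alpha,t)=\sum_{n=1}^Nw_n(\alpha)\,m_{2n}(t),\qquad w_n(\alpha)=\frac{\alpha^{an}}{\Gamma(an+1)} .
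\]
By \eqref{ml}, $1+E^\infty(\alpha,t)$ is comparable to $\cM_{\alpha,s}(t)$. The two are equal when $s=2$. We abbreviate $\lambda_n=\lambda(2n)$, which is positive and nondecreasing for $n\ge2$.

\subsection{The main results}
The first result is a two-sided Povzner estimate for $G_{2n}:=G_{|v|^{2n}}$.

\begin{lemma}[Angular averaging]\label{pov}
For every integer $n\ge2$,
\[
0\le G_{2n}(v,v_*)+\lambda_n\big(|v|^{2n}+|v_*|^{2n}\big)\le12\,\lambda_n\sum_{k=1}^{n-1}\binom nk|v|^{2n-2k}|v_*|^{2k}.
\]
\end{lemma}

\begin{theorem}[Propagation, generation and exact rates]\label{main}
Assume \eqref{hyp}. Let $f$ be a solution and $s\in(0,2]$.
\begin{itemize}
\item[(a)] (Propagation) Suppose $\cM_{\alpha_0,s}(0)\le M_0$, where $\alpha_0>0$ and $M_0\ge e$. If $s<2$, then
\[
\sup_{t\ge0}\cM_{\alpha_0,s}(t)\le C(b,\gamma,s,\alpha_0,M_0).
\]
If $s=2$, then $\sup_{t\ge0}\cM_{\alpha,2}(t)\le2$ for $\alpha=c\,\alpha_0/\log M_0$, where $c>0$ depends only on $\gamma$.

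\item[(b)] (Generation) If $\kappa_s^->0$, there are $c,C>0$, depending only on $b,\gamma,s$, such that
\begin{equation}\label{gen}
\int\exp\big(c\min\{t,1\}^{s/\gamma}|v|^s\big)f_t(dv)\le C,\qquad t\ge0 .
\end{equation}
On the other hand, if $m_4(0)<\infty$ and $R^{-s}\log f_0(|v|\ge R)\to0$ as $R\to\infty$, then
\begin{equation}\label{nogen}
\big(s\,r_s(t)\big)^{\gamma/s}\le s\,\kappa_s^-\,t,\qquad t>0 .
\end{equation}
Thus the order $s$ is generated by all solutions if and only if $\kappa_s^->0$.

\item[(c)] (Evolution of the rate) If $s<2$, then for all $t>0$, as inequalities in $[0,\infty]$,
\begin{equation}\label{two}
\big(s\,r_s(0)\big)^{\gamma/s}+\gamma\kappa_s^-t\ \le\ \big(s\,r_s(t)\big)^{\gamma/s}\ \le\ \big(s\,r_s(0)\big)^{\gamma/s}+\gamma\kappa_s^+t .
\end{equation}
The second inequality also holds for $s=2$.
\end{itemize}
\end{theorem}

\begin{remark}[Power laws]
Let $b$ be integrable away from $\theta=0$, with $|S^{d-2}|\,b(\cos\theta)\sin^{d-2}\theta\sim b_0\theta^{-1-\nu}$ as $\theta\to0$, where $b_0>0$ and $0<\nu<2$. Rescaling $\theta$ by $p^{-1/2}$ in \eqref{lambda} gives
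\[
\lambda(p)\sim b_0\int_0^\infty\frac{1-e^{-p\theta^2/8}}{\theta^{1+\nu}}\,d\theta=\kappa\,p^{\nu/2},\qquad\kappa=\frac{b_0\,\Gamma(1-\nu/2)}{\nu\,8^{\nu/2}} .
\]
Put $\rho=2\gamma/(2-\nu)$. For $s<2$ and $t>0$, \eqref{two} becomes
\[
r_s(t)=\begin{cases}\infty,&s<\rho,\\[2pt] \rho^{-1}\big[(\rho\,r_\rho(0))^{\gamma/\rho}+\gamma\kappa t\big]^{\rho/\gamma},&s=\rho,\\[2pt] r_s(0),&s>\rho.\end{cases}
\]
Under the two-sided bounds of \cite{fo}, $\lambda(p)$ is comparable to $p^{\nu/2}$. Hence $\kappa_s^\pm=0$ for $s>\rho$, and the order generated in \cite{fo} cannot be increased.
\end{remark}

\begin{remark}[The order $\gamma$]
By monotone convergence, $\kappa_\gamma^\pm=\int b\,d\sigma$. So for $\gamma<2$ we have $r_\gamma(t)=r_\gamma(0)+t\int b\,d\sigma$. This is infinite for every non-integrable kernel, however weak its singularity.
\end{remark}

The next theorem describes what changes at $s=2$. For $0<t\le1$ set
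\[
\ell(t)=\big\lceil2+\log(1/t)\big\rceil,\qquad k_s(t)=\inf_{n\ge\ell(t)}n^{\gamma/s-1}\lambda_n,\qquad\bar r(t)=\big(t\,k_2(t)\big)^{2/\gamma},
\]
the infimum being over integers. For $t>1$ set $\bar r(t)=\bar r(1)$.

\begin{theorem}[The Gaussian order]\label{gauss}
Assume \eqref{hyp}.
\begin{itemize}
\item[(a)] For every $\alpha>0$ there is a solution, starting from a bounded and compactly supported density, such that $r_2(t)<\alpha$ for some $t\in(0,1]$.
\item[(b)] Suppose $\kappa_2^->0$. There are $c,C>0$, depending only on $b,\gamma,d$, such that every solution satisfies $\cM_{c\bar r(t),2}(t)\le2$ for all $t>0$, while some solution satisfies $r_2(t)\le C\bar r(t)$ for all $t>0$.
\end{itemize}
\end{theorem}

\begin{remark}
By (a), propagation with the same rate and the first inequality in \eqref{two} both fail at $s=2$, for every kernel. For power laws with $\gamma+\nu\ge2$ and small $t$, $\bar r(t)$ is comparable to $t^{2/\gamma}(\log\frac1t)^{(\gamma+\nu-2)/\gamma}$. The rate obtained in \cite{fo} is a multiple of $t^{2/\gamma}$.
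\end{remark}

\subsection{A strategy for proving Theorems \ref{main} and \ref{gauss}}
Both sides of Lemma \ref{pov} carry the same factor $\lambda_n$. Therefore the bilinear terms in the inequality for $E^N$ can be absorbed, for any kernel, as long as $E^N$ is small. This gives propagation and generation with small rates.

When $s<2$, the bilinear terms at rate $\alpha$ can already be absorbed when the moment at a smaller rate $\vartheta\alpha$ is bounded, with a fixed $\vartheta<1$. Finitely many applications of this fact lead from a small rate to any rate below the optimal one.

For the converse bounds we use a bounded test function to estimate how much mass survives near a large speed $R$. At $s=2$ we combine this with a lower bound for the bilinear terms, which makes $m_{2n}/n!$ almost supermultiplicative.

\section{Angular averaging lemma}\label{s3}

Expanding $|v'|^2$ gives the standard representation (see \cite{lumo,tagp})
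\begin{equation}\label{energy}
|v'|^2=(1-z)|v|^2+z|v_*|^2+2\sqrt{z(1-z)}\,|v||v_*|\,\xi,\qquad\xi=(j\cdot\omega)\sin\varphi .
\end{equation}
Here $\varphi$ is the angle between $v$ and $v_*$, and $j$ is a unit vector orthogonal to $u$. Under $\av$, the variable $\xi\in[-1,1]$ is symmetric.

Define $\Lambda(q)=\int\min\{1,qz\}\,\fb(dz)$. This function is nondecreasing, $\Lambda(q)/q$ is nonincreasing, and $\Lambda(q)\le Aq$. For $q\ge2$ and $z\le\frac12$ we have
\[
(1-e^{-1})\min\{1,qz\}\le1-(1-z)^q\le\min\{1,qz\},\qquad z^q\le\tfrac14\min\{1,qz\}.
\]
Since $\lambda(2q)=\int(1-(1-z)^q-z^q)\,\fb(dz)$, it follows that
\begin{equation}\label{LL}
\tfrac13\Lambda(q)\le\lambda(2q)\le\Lambda(q),\qquad q\ge2 .
\end{equation}

\begin{lemma}\label{comb}
For $1\le k\le n-1$ and $z\in[0,1]$,
\[
\binom{2n}{2k}z^k(1-z)^{n-k}\le2\min\{1,nz\}\binom nk .
\]
\end{lemma}

\begin{proof}
Let $\varrho=\binom{2n}{2k}/\binom nk=\frac{(2n-1)!!}{(2k-1)!!\,(2n-2k-1)!!}$. By Stirling's formula, $(2i-1)!!=\sqrt2\,(2i/e)^ie^{\eta_i}$ with $|\eta_i|\le\frac1{12}$ for $i\ge1$. Hence
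\[
\varrho\,z^k(1-z)^{n-k}\le\frac{e^{1/4}}{\sqrt2}\,\frac{n^nz^k(1-z)^{n-k}}{k^k(n-k)^{n-k}}\le1 .
\]
If $nz\le1$, we also have $\varrho z^k\le(2nz)^k/(2k-1)!!\le2nz$, because $(2k-1)!!\ge2^{k-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pov}]
Let $x=|v|$ and $y=|v_*|$. By \eqref{energy} and the symmetry of $\xi$,
\[
\av|v'|^{2n}=\sum_{0\le i\le n/2}\binom n{2i}\big((1-z)x^2+zy^2\big)^{n-2i}\big(4z(1-z)x^2y^2\big)^i\av\xi^{2i}.
\]
When expanded in $x^2$ and $y^2$, all terms are nonnegative, and the pure powers come from $i=0$ only. Moreover $\av\xi^{2n}\le\av\xi^{2i}\le1$. If each $\av\xi^{2i}$ is replaced by $1$, the sum becomes $\frac12\sum_\pm(\sqrt{1-z}\,x\pm\sqrt z\,y)^{2n}$. Therefore
\begin{equation}\label{sandwich}
(\av\xi^{2n})\,P_n\le\av|v'|^{2n}-(1-z)^nx^{2n}-z^ny^{2n}\le P_n,
\end{equation}
where
\[
P_n=\sum_{k=1}^{n-1}\binom{2n}{2k}z^k(1-z)^{n-k}x^{2n-2k}y^{2k}.
\]
Add the same inequality with $v$ and $v_*$ exchanged, and integrate against $\fb$. Lemma \ref{comb} gives the claim with the constant $4\Lambda(n)$, which is at most $12\lambda_n$ by \eqref{LL}.
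\end{proof}

\section{Ordinary differential inequalities for moments}\label{s4}

For $v\neq0$ the collision frequency satisfies
\begin{equation}\label{freq}
|v|^\gamma-C_\gamma|v|^{\gamma-2}\le\int|v-v_*|^\gamma f_t(dv_*)\le\langle v\rangle^\gamma .
\end{equation}
The upper bound, also valid at $v=0$, is Jensen's inequality. For the lower bound, note that $|\hat v-w|^\gamma\ge1-\gamma\,\hat v\cdot w-C_\gamma|w|^2$ for $\hat v=v/|v|$ and all $w$. This is Taylor's formula if $|w|\le\frac12$, and otherwise the right side is nonpositive once $C_\gamma\ge8$. Now take $w=v_*/|v|$ and use the normalization of $f_t$.

\begin{proposition}\label{ode}
There is $K$, depending only on $\gamma$, such that for all integers $n\ge2$ and almost all $t>0$,
\begin{equation}\label{odi}
m_{2n}'\le\lambda_n\Big(-m_{2n+\gamma}+K\sum_{1\le k\le n/2}\binom nk m_{2k}\,m_{2n-2k+\gamma}\Big).
\end{equation}
\end{proposition}

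\begin{proof}
Insert Lemma \ref{pov} in \eqref{weak}. By \eqref{freq}, the negative part contributes at most $-\lambda_n(m_{2n+\gamma}-C_\gamma m_2m_{2n-2+\gamma})$, and we include the second term in the summand $k=1$. In the positive part use $|u|^\gamma\le2(|v|^\gamma+|v_*|^\gamma)$ and the symmetry $k\leftrightarrow n-k$. It remains to note that $m_{2k+\gamma}m_{2n-2k}\le m_{2k}m_{2n-2k+\gamma}$ for $k\le n/2$, by log-convexity.
\end{proof}

We also need the classical bounds on polynomial moments.

\begin{proposition}\label{poly}
Let $n\ge2$ be an integer. Then $m_{2n}(t)\le C(1+t^{-(2n-2)/\gamma})$, where $C$ depends only on $n$, $\gamma$ and a lower bound for $\lambda_2$. If $m_{2n}(0)<\infty$, then $m_{2n}$ is continuous at $0$ and $m_{2n}(t)\le\max\{m_{2n}(0),C_{n,\gamma}\}$.
\end{proposition}

\begin{proof}
By log-convexity, each product of moments in \eqref{odi} is at most $m_2m_{2n-2+\gamma}$. Young's inequality then yields $m_{2n}'\le\frac12\lambda_n(C_{n,\gamma}-m_{2n+\gamma})$. Jensen's inequality for the probability measure $|v|^2f_t$ gives $m_{2n+\gamma}\ge m_{2n}^{1+\gamma/(2n-2)}\ge m_{2n}$. Both bounds follow by comparison, the continuity at $0$ being Lemma \ref{initial}.
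\end{proof}

\section{Proof of exponential moments' propagation}\label{s5}

Fix $s\in(0,2]$ and put $\vartheta=2^{-(a-1)/(2a)}$. Thus $\vartheta<1$ for $s<2$, and $\vartheta=1$ for $s=2$.

\begin{lemma}\label{sum}
There is $K_s\ge1$, depending only on $s$ and $\gamma$, such that for all $\alpha>0$ and $N\ge2$, with $w_n=w_n(\alpha)$,
\[
\sum_{n=2}^Nw_nm_{2n}'\le-\sum_{n=2}^N\lambda_nw_nm_{2n+\gamma}\Big(1-\frac{K_s\,E^N(\vartheta\alpha,t)}{n^{(a-1)/2}}\Big)+2K\lambda_2w_2m_{2+\gamma}.
\]
\end{lemma}

\begin{proof}
Multiply \eqref{odi} by $w_n$ and sum. The pair $(n,k)=(2,1)$ gives the last term. For all other pairs, $j=n-k$ satisfies $j\ge2$ and $j\ge n/2$, so $\lambda_n\le6\lambda_j$ by \eqref{LL}. By Stirling's formula, $\Gamma(an+1)$ is comparable to $a^{an}(n!)^an^{(1-a)/2}$ for $n\geq1$. Hence
\[
\binom nk\frac{w_n}{w_kw_j}\le C\binom nk^{1-a}\Big(\frac{kj}n\Big)^{(1-a)/2}\le C\,j^{-(a-1)/2}\,\vartheta^{ak},
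\]
where we used $kj/n\ge\frac12$ and $\binom nk\ge\max\{n,2^k\}\ge(j2^k)^{1/2}$. Since $\vartheta^{ak}w_k(\alpha)=w_k(\vartheta\alpha)$, summing over $k$ for fixed $j$ proves the lemma.
\end{proof}

Set $\delta_0=1/(4K_s)$. Since $2Km_{2+\gamma}\le\frac14m_{4+\gamma}+C_0$ with $C_0=C_0(\gamma)$, we obtain
\begin{equation}\label{small}
\sum_{n=2}^Nw_nm_{2n}'\le-\frac12\sum_{n=2}^N\lambda_nw_nm_{2n+\gamma}+C_0\lambda_2w_2\qquad\text{whenever }E^N(\alpha,t)\le\delta_0 .
\end{equation}
Choose $\alpha_*>0$, depending only on $s$ and $\gamma$, so that $w_1(\alpha_*)+2C_0w_2(\alpha_*)\le\delta_0/2$.

\begin{lemma}[Small rates]\label{smallprop}
If $0<\alpha\le\alpha_*$ and $E^\infty(\alpha,0)\le\delta_0/2$, then $E^\infty(\alpha,t)\le\delta_0/2$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The function $E^N(\alpha,\cdot)$ is continuous on $[0,\infty)$. While it is at most $\delta_0$, \eqref{small} and $\lambda_nm_{2n+\gamma}\ge\lambda_2m_{2n}$ give
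\[
\frac d{dt}E^N\le-\frac{\lambda_2}2\big(E^N-w_1-2C_0w_2\big)\le-\frac{\lambda_2}2\Big(E^N-\frac{\delta_0}2\Big).
\]
So $E^N$ never exceeds $\delta_0/2$. Let $N\to\infty$.
\end{proof}

The next lemma recovers the rate. We state it for time dependent rates, as needed in Section \ref{s6}.

\begin{lemma}[Raising the rate]\label{raise}
Let $s<2$, $T\in(0,\infty]$, and either $\kappa=0$ or $0<\kappa<\kappa_s^-$. Let $\alpha_0\ge0$ with $\alpha_0+\kappa>0$, and define $\alpha(t)$ by
\begin{equation}\label{curve}
(s\alpha(t))^\mu=(s\alpha_0)^\mu+\gamma\kappa t .
\end{equation}
Suppose that $E^\infty(\alpha_0,0)\le H$, and that $E^\infty(\vartheta^J\alpha(t),t)\le H$ on $(0,T)$ for some integer $J\ge1$. Then
\[
\sup_{0<t<T}E^\infty(\alpha(t),t)\le C(b,\gamma,s,\kappa,H,J).
\]
\end{lemma}

\begin{proof}
Each curve $\vartheta^i\alpha(t)$ has the form \eqref{curve}, with $\vartheta^i\alpha_0$ and $\vartheta^{i\mu}\kappa$ in place of $\alpha_0$ and $\kappa$. By induction it suffices to treat $J=1$.

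Choose $\eta\in(0,\frac12)$, $L>1$ and $n_1\ge3$ such that
\begin{equation}\label{n1}
K_sH\,n^{-(a-1)/2}\le\eta,\qquad(1-2\eta)\lambda_n\ge L^{1+\mu}\kappa\,(2n)^{1-\mu}\qquad\text{for }n\ge n_1 .
\end{equation}
Write $\alpha=\alpha(t)$ and $y=\alpha|v|^s$. Then $w_n(\alpha)|v|^{2n}=w_n(y)$ and $\alpha^\mu|v|^\gamma=y^\mu$. By \eqref{curve}, $\alpha^\mu\frac d{dt}w_n(\alpha)=\kappa s^{1-\mu}\,an\,w_n(\alpha)$. Lemma \ref{sum} and $m_{2+\gamma}\le m_{4+\gamma}$ thus give, for $N\ge n_1$,
\[
\alpha^\mu\frac d{dt}E^N(\alpha(t),t)+E^N(\alpha(t),t)\le\int\big(S_1(y)+S_2(y)\big)f_t(dv),
\]
where, with $C_1$ independent of $N$,
\begin{align*}
S_1(y)&=\sum_{n=n_1}^N\big(\kappa s^{1-\mu}\,an-(1-2\eta)\lambda_ny^\mu\big)w_n(y),\\
S_2(y)&=C_1(1+y^\mu)\sum_{n=1}^{n_1-1}w_n(y)+(1-\eta\lambda_2y^\mu)\sum_{n=n_1}^Nw_n(y).
\end{align*}
Both functions are nonpositive for $y\ge y_0$, with $y_0$ independent of $N$. For $S_1$ this follows from \eqref{n1}, the identity $2n=s\,an$, and Lemma \ref{poisson}. For $S_2$ it holds because $w_n(y)/w_{n_1}(y)\to0$ as $y\to\infty$ when $n<n_1$. On $[0,y_0]$ both functions are bounded above uniformly in $N$. Hence
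\[
\alpha^\mu\frac d{dt}E^N\le C-E^N,
\]
with $C$ independent of $N$ and $t$.

If $\alpha_0>0$, then $E^N(\alpha(t),t)\to E^N(\alpha_0,0)\le H$ as $t\to0$. If $\alpha_0=0$, then $w_n(\alpha(t))$ is a multiple of $t^{2n/\gamma}$, so $E^N(\alpha(t),t)\to0$ by Proposition \ref{poly}. In both cases $E^N\le\max\{C,H\}$ on $(0,T)$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a)]
Let $s<2$. By \eqref{ml}, $E^\infty(\vartheta^J\alpha_0,0)\le\vartheta^{aJ}E^\infty(\alpha_0,0)\le\vartheta^{aJ}C_aM_0$. So Lemma \ref{smallprop} applies to the rate $\vartheta^J\alpha_0$ for some $J=J(s,\gamma,\alpha_0,M_0)$. Lemma \ref{raise} with $\kappa=0$ and $T=\infty$ concludes this case.

Let $s=2$ and $\alpha=c\,\alpha_0/\log M_0$ with $c\le1$. Jensen's inequality gives $\alpha_0\le\log M_0$, whence $\alpha\le c$. It also gives $E^\infty(\alpha,0)\le M_0^{\alpha/\alpha_0}-1=e^c-1$. For small $c=c(\gamma)$, Lemma \ref{smallprop} applies.
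\end{proof}

\section{Proof of exponential moments' generation}\label{s6}

\begin{lemma}\label{smallgen}
Let $s\in(0,2]$ and $\kappa_s^->0$. There is $\eps=\eps(b,\gamma,s)>0$ such that, for every $T\in(0,1]$, the rate $\alpha(t)=\eps\,(k_s(T)\,t)^{1/\mu}$ satisfies
\[
0<\alpha(t)\le\alpha_*,\qquad E^\infty(\alpha(t),t)\le\delta_0/2\qquad\text{for }0<t\le T .
\]
\end{lemma}

\begin{proof}
Write $\ell=\ell(T)$ and $k=k_s(T)$, which is positive since $\kappa_s^->0$. The constants below do not depend on $T$, $N$ or $\eps$. We have $\frac d{dt}w_n=\frac{2n}{\gamma t}w_n$, and $E^N(\alpha(t),t)\to0$ as $t\to0$ by Proposition \ref{poly}.

For $n\ge2$ define $R_n$ by $R_n^\gamma=4n/(\gamma t\lambda_n)$. Splitting the integrals at $|v|=R_n$ and using $m_2=1$, we get
\[
\frac{2n}{\gamma t}\,m_{2n}-\frac{\lambda_n}2\,m_{2n+\gamma}\le\frac{2n}{\gamma t}\,R_n^{2n-2}.
\]
For $n\ge\ell$ we have $kn/\lambda_n\le n^\mu$. For $2\le n<\ell$, \eqref{LL} gives $kn/\lambda_n\le3k\ell/\lambda_\ell\le3\ell^\mu$. Hence $\alpha R_n^s\le C\eps\max\{n,\ell\}$. Also $\Gamma(an+1)\ge n\,\Gamma(a(n-1)+1)$. As long as $E^N\le\delta_0$, \eqref{small} therefore yields, with $j=n-1$,
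\begin{align*}
\frac d{dt}E^N&\le\frac{2\alpha^a}{\gamma t}\sum_{j\ge0}\frac{(C\eps\max\{j+1,\ell\})^{aj}}{\Gamma(aj+1)}+C\alpha^{2a}\\
&\le\frac{C\alpha^a}t\,e^{C\eps\ell}+C\alpha^{2a}.
\end{align*}
The second inequality holds for small $\eps$, by $\Gamma(aj+1)\ge(aj/e)^{aj}$ and \eqref{ml}. Since $\alpha^a$ is a multiple of $t^{2/\gamma}$, integration gives $E^N\le C\alpha(T)^ae^{C\eps\ell}+C\alpha(T)^{2a}$.

Finally, $k\le A\ell^\mu$ and $T\le e^{3-\ell}$, so $\alpha(T)^a\le C\eps^a\ell^ae^{-2\ell/\gamma}$. For small $\eps$ it follows that $\alpha(T)^ae^{C\eps\ell}\le C\eps^a$ uniformly in $\ell$. Decreasing $\eps$ once more, we obtain $\alpha(T)\le\alpha_*$ and $E^N\le\delta_0/2$. By continuity this bound holds on all of $(0,T]$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{gen} and of the moment bound in Theorem \ref{gauss} (b)]
Apply Lemma \ref{smallgen} with $T=1$, and then Lemma \ref{smallprop} to $(f_{1+t})_{t\ge0}$. This proves \eqref{gen}, and also the Gaussian bound for $t\ge1$. For $t<1$, take $s=2$ and $T=t$ in Lemma \ref{smallgen}.
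\end{proof}

\begin{proof}[Proof of the first inequality in \eqref{two}]
Fix $T<\infty$. If $\kappa_s^->0$ take $\kappa\in(0,\kappa_s^-)$, and otherwise take $\kappa=0$. If $r_s(0)>0$ take $\alpha_0\in(0,r_s(0))$, and otherwise take $\alpha_0=0$. There is nothing to prove when $\alpha_0=\kappa=0$. In the other cases define $\alpha(t)$ by \eqref{curve}.

For large $J$, $E^\infty(\vartheta^J\alpha(t),t)$ is bounded on $(0,T)$. If $\alpha_0>0$, this follows from part (a) as soon as $\vartheta^J\alpha(T)\le\alpha_0$. If $\alpha_0=0$, it follows from \eqref{gen}. Lemma \ref{raise} now gives $r_s(t)\ge\alpha(t)$ for $t<T$. Let $\alpha_0\to r_s(0)$, $\kappa\to\kappa_s^-$ and $T\to\infty$.
\end{proof}

\section{Proof of the upper bounds on the rates}\label{s7}

Set
\[
D(t)=\sup_{0\le\tau\le t}\int\langle v\rangle^\gamma\big(1+\Lambda(|v|^2)\big)f_\tau(dv).
\]
This is finite in the two situations we need. If $m_4(0)<\infty$, then $D(t)\le C(1+m_4(0))$ by Proposition \ref{poly}. If $\kappa_s^+<\infty$ for some $s\le2$, then $\Lambda(q)\le C(1+q)^{1-\gamma/2}$ by \eqref{LL}, so $D(t)$ is controlled by the energy.

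\begin{lemma}[Survival of fast particles]\label{survive}
Let $\delta\in(0,1)$. There is $C_\delta=C(\delta,b,\gamma)$ such that, whenever $R^2\ge1/\delta$, $2\le q\le R^2/\delta$ and $0\le\tau<t$,
\[
f_\tau(|v|\ge R)\le\Big(\delta+\frac{m_{2q}(t)^{1/q}}{R^2}\Big)^q\exp\Big((t-\tau)R^\gamma\big[(1+2\delta)\lambda(2q)+C_\delta D(t)\big]\Big).
\]
\end{lemma}

\begin{proof}
Fix a concave nondecreasing $g\in C^2([0,\infty))$ with $g(0)=\delta$, $g'\le1$, and $g=1$ on $[1,\infty)$. Let $x,x_*,x'$ denote $|v|^2,|v_*|^2,|v'|^2$ divided by $R^2$, and let $\phi(v)=g(x)^q$. Then
\begin{equation}\label{phi}
\mathbf 1_{\{|v|\ge R\}}\le\phi(v)\le(\delta+x)^q .
\end{equation}
We claim that, for every $v$ and every time $t'\le t$,
\begin{equation}\label{claim}
\int|u|^\gamma L_\phi(v,v_*)f_{t'}(dv_*)\ge-R^\gamma\big[(1+2\delta)\lambda(2q)+C_\delta D(t)\big]\phi(v).
\end{equation}
The lemma follows from \eqref{claim} by \eqref{weak}, Gronwall's lemma, \eqref{phi} and Minkowski's inequality. The value $\tau=0$ is allowed because $\phi$ is bounded and continuous.

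\emph{The case $x>16$.} Here $\phi(v)=1$. By \eqref{energy}, $\sqrt{x'}\ge\sqrt{x/2}-\sqrt{zx_*}$, so $\phi(v')=1$ unless $zx_*\ge x/16$. In that event $z|v_*|^2\ge1$ and $|u|\le5|v_*|$. Therefore $|u|^\gamma L_\phi\ge-25\,|v_*|^\gamma\Lambda(|v_*|^2)$, which implies \eqref{claim}.

\emph{The case $x\le16$.} By \eqref{energy}, Taylor's formula and $g\ge\delta$,
\[
\av g(x')\ge g\big((1-z)x+zx_*\big)-2\|g''\|_\infty\,z\,x\,x_*\ge g\big((1-z)x\big)\,(1-C_\delta zx_*).
\]
We now use Jensen's inequality, the bound $(1-h)_+^q\ge1-\min\{1,qh\}$ for $h\geq0$, and $qx_*\le|v_*|^2/\delta$. They give
\begin{equation}\label{split}
\av\phi(v')-\phi(v)\ge-\big[g(x)^q-g((1-z)x)^q\big]-C_\delta\min\{1,z|v_*|^2\}\,\phi(v).
\end{equation}
Since $|u|^\gamma\le CR^\gamma\langle v_*\rangle^\gamma$, the last term contributes at least $-C_\delta R^\gamma D(t)\phi(v)$ to \eqref{claim}. The bracket does not depend on $v_*$, so by \eqref{freq} it remains to bound $\langle v\rangle^\gamma$ times its integral against $\fb$.

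Suppose $x\le1+\delta$. Concavity gives $g((1-z)x)\ge(1-z)g(x)$, so the integral is at most
\[
\phi(v)\int\big(1-(1-z)^q\big)\,\fb(dz)\le(\lambda(2q)+A)\,\phi(v).
\]
Moreover $\langle v\rangle^\gamma\le(1+2\delta)R^\gamma$. Suppose instead $1+\delta<x\le16$. Then the bracket vanishes unless $z>\delta/2$, so the integral is at most $2A\phi(v)/\delta$, and $\langle v\rangle^\gamma\le17R^\gamma$. This proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of \eqref{nogen} and of the second inequality in \eqref{two}]
If $s<\gamma$, or if $s=\gamma$ and $b$ is not integrable, then $\kappa_s^\pm=\infty$ and there is nothing to prove.

Let $s=\gamma$ and $\kappa:=\int b\,d\sigma<\infty$. For $0\le\chi\in C^2_c$, \eqref{weak} and \eqref{freq} show that $\int\chi\,e^{\kappa t\langle v\rangle^\gamma}df_t$ is nondecreasing in $t$. Hence $f_t\ge e^{-\kappa t\langle v\rangle^\gamma}f_0$ and $r_\gamma(t)\le r_\gamma(0)+\kappa t$. This gives both statements, since the hypothesis of \eqref{nogen} forces $r_s(0)=0$.

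Now let $s>\gamma$ and $D(t)<\infty$. Take $0<\alpha<r_s(t)$ and $0<\delta<\min\{1,1/\alpha\}$. For large $R$ put $p=2q=s\alpha R^s$. Maximizing $|v|^pe^{-\alpha|v|^s}$ gives $m_p(t)\le\cM_{\alpha,s}(t)R^pe^{-p/s}$. Since $R^\gamma=o(R^s)$, Lemma \ref{survive} yields, as $R\to\infty$,
\begin{multline}\label{tail}
R^{-s}\log f_\tau(|v|\ge R)\le\frac{s\alpha}2\log\big(\delta+e^{-2/s}\big)\\
+(1+2\delta)(t-\tau)(s\alpha)^{1-\mu}\,p^{\mu-1}\lambda(p)+o(1).
\end{multline}
The first term on the right tends to $-\alpha$ as $\delta\to0$.

To prove \eqref{nogen}, take $\tau=0$, let $p\to\infty$ along a sequence realizing $\kappa_s^-$, and then let $\delta\to0$. We find $0\le-\alpha+t\kappa_s^-(s\alpha)^{1-\mu}$, that is, $(s\alpha)^\mu\le s\kappa_s^-t$.

For \eqref{two} we may assume $\kappa:=\kappa_s^+<\infty$. Then \eqref{tail} gives $r_s(\tau)\ge\alpha-(t-\tau)\kappa(s\alpha)^{1-\mu}$. In terms of $Y(t)=(s\,r_s(t))^\mu$, this says that for $\tau\geq0$, $h>0$ and finite $y>0$,
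\[
Y(\tau+h)\ge y\quad\Longrightarrow\quad Y(\tau)\ge y\Big(1-\frac{s\kappa h}y\Big)_+^\mu=y-\gamma\kappa h+O(h^2).
\]
The error term is uniform for $y$ bounded away from zero. Let $y$ be finite with $\gamma\kappa t<y\le Y(t)$. Apply the implication $J$ times with $h=t/J$. For large $J$ the iterates stay above $(y-\gamma\kappa t)/2$, so $Y(0)\ge y-\gamma\kappa t-O(1/J)$. Hence $Y(t)\le Y(0)+\gamma\kappa t$, and the proof of Theorem \ref{main} is complete.
\end{proof}

\section{Proof of the results on the Gaussian order}\label{s8}

The next lemma converts a lower bound on one polynomial moment into an upper bound on the Gaussian rate. It is a moment version of the iterated collision argument behind the Maxwellian lower bound of Pulvirenti and Wennberg \cite{pw}. Constants in this section depend on $b,\gamma,d$.

\begin{lemma}\label{super}
Let $f$ be a radially symmetric solution, $t\in(0,1]$, and $n\ge\ell(t)$ an integer. Then
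\[
r_2(t)\le Cn\Big/\inf_{t/2\le\tau\le t}m_{2n}(\tau)^{1/n}.
\]
In particular $r_2(t)\le Cn$.
\end{lemma}

\begin{proof}
Let $i\ge2$. Under $f_\tau\otimes f_\tau$ the directions of $v$ and $v_*$ are uniform and independent of each other and of the speeds. In the notation of \eqref{energy}, consider the event
\[
-i^{-1/2}\le\cos\varphi\le0,\qquad(j\cdot\omega)^2\ge1-1/i .
\]
It has probability at least $c\,i^{-d}$, and on it $\xi^{2i}\ge\frac1{16}$ and $|u|\ge|v|$. We use the lower bound in \eqref{sandwich}, together with \eqref{freq}, the inequality $\binom{2i}{2k}\ge\binom ik^2$ and the monotonicity of $m_p$. This gives
\[
m_{2i}'\ge-2\lambda_im_{2i+\gamma}+c\,i^{-d}\sum_{k=1}^{i-1}\pi_{i,k}\binom ik m_{2k}m_{2i-2k},
\]
where $\pi_{i,k}=\int\binom ikz^k(1-z)^{i-k}\,\fb(dz)$.

Fix $z_0\in(0,\frac14]$ with $\fb([2z_0,\frac12])>0$. By Chebyshev's inequality there is $i_*\ge2/z_0$ such that, for $i\ge i_*$ and $z\in[2z_0,\frac12]$, the binomial law with parameters $i,z$ gives mass at least $\frac12$ to $[z_0i,(1-z_0)i]$. So this interval contains an integer $k=k(i)$ with $\pi_{i,k}\ge c/i$.

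Since $\kappa_\gamma^->0$ for every kernel, \eqref{gen} with $s=\gamma$ gives $m_{4i}(\tau)^{\gamma/(2i)}\le C(i/t)^2$ on $[t/2,t]$. By H\"older's inequality and $m_{2i}\ge1$, we get $m_{2i+\gamma}\le C(i/t)^2m_{2i}$ there. As $\lambda_i\le Ai$, the functions $U_i=m_{2i}/i!$ satisfy
\begin{equation}\label{U}
U_i'\ge-Ci^3t^{-2}\,U_i+c\,i^{-d-1}U_kU_{i-k}\qquad\text{on }[t/2,t],\quad i\ge i_* .
\end{equation}
Let $t_i=t(1-1/i)$ and $V_i=\inf_{[t_i,t]}U_i$. For $\tau\in[t_i,t]$, integrate \eqref{U} over $[\tau-t^2i^{-3},\tau]$, which is contained in $[t_{i-1},t]$. We obtain $V_i\ge c_1t^2i^{-d-4}V_kV_{i-k}$ with $c_1\in(0,1]$. Since $k(i-k)\ge z_0^2i^2$, the numbers $W_i=c_1z_0^{2d+8}\,t^2i^{-d-4}V_i$ satisfy
\[
W_i\ge W_{k(i)}W_{i-k(i)},\qquad i\ge i_* .
\]

Let $m=\inf_{[t/2,t]}m_{2n}^{1/n}$. For $i\ge n$ we have $V_i^{1/i}\ge m/i$ and $t^{1/i}\ge e^{-1}$. Hence, with a constant $c_2>0$, $W_i\ge(c_2m/n)^i$ for $n\le i\le\max\{i_*,n/z_0\}$. For larger $i$, both $k(i)$ and $i-k(i)$ lie in $[n,i-1]$, so the same bound follows by induction. Thus $m_{2i}(t)/i!\ge(c_2m/n)^i$ for all $i\ge n$, and $\cM_{\alpha,2}(t)=\infty$ for $\alpha\ge n/(c_2m)$.
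\end{proof}

\begin{lemma}\label{seed}
For every $H\ge1$ there are $\eps\in(0,1]$ and $C_H$ with the following property. Let $t\in(0,1]$, let $n\ge\ell(t)$ be an integer, and define $R$ by $t\lambda_nR^\gamma=\eps n$. If $R^2\ge n$, and $f$ is a radial solution with $m_4(0)\le H$ and $f_0(|v|\ge R)\ge e^{-Hn}$, then $r_2(t)\le C_H\,n/R^2$.
\end{lemma}

\begin{proof}
Let $\delta=\frac12e^{-H-1}$. If $R^2<1/\delta$, use $r_2(t)\le Cn$. Otherwise apply Lemma \ref{survive} with $q=n$, between the times $0$ and $\tau\in[t/2,t]$. Since $D(t)\le C(1+H)$ and $\lambda_n\ge\lambda_2$, the argument of the exponential is at most $n$ when $\eps$ is small in terms of $H$. Thus $\delta+R^{-2}m_{2n}(\tau)^{1/n}\ge e^{-H-1}=2\delta$, and Lemma \ref{super} concludes.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{gauss}]
The radius in Lemma \ref{seed} satisfies
\begin{equation}\label{radius}
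\frac n{R^2}=\Big(\frac{t\,n^{\gamma/2-1}\lambda_n}\eps\Big)^{2/\gamma},\qquad R\le\Big(\frac{ne^n}{\lambda_2}\Big)^{1/\gamma}\le e^{C_2n},
\end{equation}
where $C_2$ does not depend on $H$. Note also that $t\,\ell(t)^{\gamma/2-1}\lambda_{\ell(t)}\le At\,\ell(t)^{\gamma/2}\to0$ as $t\to0$. In particular $\bar r(t)\to0$.

(a) Take $H=\max\{32,4C_2\}$ and $n=\ell(t)$. Then $n/R^2\to0$ as $t\to0$. Fix $t$ so small that $R\ge3$, $R^2\ge n$ and $C_Hn/R^2<\alpha$. Let $f_0$ consist of a mass $R^{-4}$ spread uniformly on $\{R\le|v|\le2R\}$, and a mass $1-R^{-4}$ spread uniformly on a centered ball. The radius of the ball is chosen so that $m_2(0)=1$; it is at most $2$, so $m_4(0)\le32$. Lemma \ref{seed} applies to the radial solution given by Lemma \ref{exist}, and yields $r_2(t)<\alpha$.

(b) Let $f$ be a radial solution whose datum is a normalized dilate of $\langle v\rangle^{-d-5}$. Then $m_4(0)<\infty$ and $f_0(|v|\ge R)\ge cR^{-5}$ for $R\ge1$. By \eqref{radius}, the conditions on $f_0$ in Lemma \ref{seed} hold with a fixed $H$. Choose $n\ge\ell(t)$ with $n^{\gamma/2-1}\lambda_n\le2k_2(t)$. Then $n/R^2\le(2/\eps)^{2/\gamma}\bar r(t)$, which is at most $1$ for $t\le t_0$, with some $t_0\in(0,1]$. Hence $r_2(t)\le C\bar r(t)$ for $t\le t_0$.

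For $t>t_0$, Lemma \ref{super} applied to $(f_{t-t_0+\tau})_{\tau\ge0}$ gives $r_2(t)\le C\ell(t_0)$. This suffices, because $\bar r(t)\ge(t_0k_2(1))^{2/\gamma}>0$.
\end{proof}

\appendix
\section{}

The first lemma uses the concentration of the Mittag-Leffler series near $an=y$. Its point is the uniformity in the truncation index.

\begin{lemma}\label{poisson}
Let $a\ge1$, $\mu>0$, $L>1$ and $n_1\ge1$. There is $y_0$ such that for all $y\ge y_0$ and all $N\ge n_1$,
\[
\sum_{n=n_1}^Nan\,w_n(y)\le L^{1+\mu}\,y^\mu\sum_{n=n_1}^N(an)^{1-\mu}w_n(y).
\]
\end{lemma}

\begin{proof}
Split the left side as $\Sigma_1+\Sigma_2$, according to whether $an\le Ly$ or $an>Ly$. In $\Sigma_1$ we have $an\le L^\mu y^\mu(an)^{1-\mu}$, so it suffices to show $\Sigma_2\le(L-1)\Sigma_1$. Let $y$ be large and suppose that $\Sigma_2$ is not empty. Then $\Sigma_1$ contains the index $\lfloor y/a\rfloor$, and Stirling's formula gives $\Sigma_1\ge c\,e^y$. On the other hand, $xL^{-x}$ decreases for large $x$, so by \eqref{ml}
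\[
\Sigma_2\le\sum_{an>Ly}an\,L^{-an}\,w_n(Ly)\le C_a\,Ly\,e^{L(1-\log L)y}.
\]
The claim follows since $L(1-\log L)<1$.
\end{proof}

The second lemma justifies the use of initial moments for all solutions in the sense of Definition \ref{sol}. Convex truncations of linear growth were used for this purpose, in the cutoff case, by Mischler and Wennberg \cite{mw}.

\begin{lemma}\label{initial}
If $n\ge2$ is an integer and $m_{2n}(0)<\infty$, then $m_{2n}(t)\to m_{2n}(0)$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $\delta\in(0,\frac1{16}]$ and $M\ge1$. Define $\psi$ by $\psi(0)=\psi'(0)=0$ and $\psi''(X)=X^{n-2}(1+X/M)^{1-n-\delta}$. Then $\psi$ grows linearly, increases to $X^n/(n(n-1))$ as $M\to\infty$, and
\begin{equation}\label{psi}
r^{-1-\delta}\le\psi''(rX)/\psi''(X)\le r^{n-2}\qquad\text{for }r\ge1 .
\end{equation}
Below, $c$ and $C$ depend only on $n$.

By symmetry assume $X=|v|^2\ge Y=|v_*|^2$, with $X>0$. Set $X_1=(1-z)X+zY$ and $Y_1=zX+(1-z)Y$. By \eqref{energy}, $|v'|^2=X_1+P$ and $|v'_*|^2=Y_1-P$, where $\av P=0$, $P^2\le4zXY$ and $|P|\le Y_1\le X_1$. For $Z\in\{X_1,Y_1\}$ and $0\le\tau<1$, \eqref{psi} gives $\psi''(Z\pm\tau P)\le C(1-\tau)^{-1-\delta}\psi''(Z)$. Taylor's formula with integral remainder then yields
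\[
\av\big[\psi(|v'|^2)+\psi(|v'_*|^2)\big]-\psi(X)-\psi(Y)\le CzXY\big(\psi''(X_1)+\psi''(Y_1)\big)-I,
\]
where
\begin{align*}
I&=\psi(X)+\psi(Y)-\psi(X_1)-\psi(Y_1)\\
&=\int_Y^X\psi''(w)\min\{w-Y,\,z(X-Y),\,X-w\}\,dw\ge0 .
\end{align*}

Suppose first that $Y\le\delta^2X$. Then $I\ge\frac12\int_{2Y}^{X/2}\psi''(w)\min\{w,zX\}\,dw$, and we bound this integral from below using \eqref{psi}.
\begin{itemize}
\item The interval $[X/4,X/2]$ gives $I\ge c\,\delta^{-2}zXY\psi''(X_1)$.
\item If $Y\le\delta zX$, then $zX\le Y_1\le2zX$, and the interval $[zX/2,zX]$ gives $I\ge c\,\delta^{-1}zXY\psi''(Y_1)$.
\item If $Y>\delta zX$, then $\max\{Y,zX\}\le Y_1\le2\delta X$, and the interval $[2Y_1,Y_1/(4\delta)]$ gives $I\ge\frac12\delta^\delta\log(\frac1{8\delta})\,zXY\psi''(Y_1)$.
\end{itemize}
All three factors tend to infinity as $\delta\to0$. We can thus fix $\delta=\delta(n)$ so that $G_\phi\le0$ in this region, where $\phi(v)=\psi(|v|^2)$.

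If $Y>\delta^2X$, then $X_1,Y_1\in[\delta^2X,X]$. By \eqref{psi}, $G_\phi\le CAX^2\psi''(X)\le CA\psi(X)$. Also $|u|^\gamma\le C(1+Y)$. Altogether, \eqref{weak} gives $\frac d{dt}\int\phi\,df_t\le CA\int\phi\,df_t$ on $(0,\infty)$, uniformly in $M$.

Weak continuity and conservation of energy imply $\int\phi\,df_t\to\int\phi\,df_0$ as $t\to0$, because $\phi$ grows quadratically. Gronwall's lemma and $M\to\infty$ give $m_{2n}(t)\le e^{CAt}m_{2n}(0)$. Lower semicontinuity of $m_{2n}$ completes the proof.
\end{proof}

The last lemma provides the examples used above.

\begin{lemma}\label{exist}
Assume \eqref{hyp}. Every normalized datum with $m_4(0)<\infty$ admits a solution, which can be taken radially symmetric if the datum is.
\end{lemma}

\begin{proof}
For the integrable kernel $\min\{b,i\}$ there is a unique conservative measure solution $f^i$, and all its moments are bounded away from $t=0$ \cite[Theorem 1.5]{lumo}. By uniqueness it is radial if $f_0$ is. Proposition \ref{poly} bounds, uniformly in $i\geq1$, the fourth moment on $[0,\infty)$ and every moment on $[t_0,\infty)$, for $t_0>0$. For $\phi\in C^2_b$ we have $|G_\phi|\le CA|u|^2$, so the maps $t\mapsto\int\phi\,df^i_t$ are uniformly Lipschitz. A subsequence therefore converges weakly, for every $t$, to a weakly continuous family. The functions $L_\phi$ of the truncated kernels converge locally uniformly, with a common polynomial bound. Hence the moment bounds allow us to pass to the limit in the conservation laws and in \eqref{weak}.
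\end{proof}

\end{document}
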